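\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Free curves from pencils with arbitrary base locus}
\author{Claude}
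\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP$ be any pencil of plane curves without fixed component. Let $C$ be a reduced curve made of components of members of $\cP$, containing the supports of $k$ members. Write $\mu$ for the largest Milnor number of a reduced fiber of the normalized blow-up of $\cP$ at a point over the base locus. We prove that for $k\ge\max(4,\mu+2)$ the base points impose no condition on the freeness of $C$. This gives a geometric characterization of the free curves in this range, and the bound is optimal for every value of $\mu$. The tools are eigenschemes and differential forms on rational surface singularities. We also show that the union of all singular members of a pencil need not be free even when their supports have only quasihomogeneous singularities, which answers negatively the remaining case of a question of Artal and Cogolludo, and we prove a corrected statement. Finally we extend the criterion to pencils of hypersurfaces.
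\end{abstract}

\maketitle

\section{Introduction}

Saito \cite{S} attached to a reduced divisor the module of vector fields tangent to it, and called the divisor \emph{free} when this module is free. In the projective plane, many of the classical free curves are unions of members of a pencil. It is known which such unions are free with the expected exponents when the members meet transversally. For other pencils the union has complicated singularities at the base points, and the available criteria require an ideal membership test or a Tjurina number computation at each of them. The purpose of this paper is to show that, beyond an explicit and optimal number of members, the base points can be ignored.

\subsection{Algebraic preliminaries}
Throughout, $\kk$ is algebraically closed of characteristic zero and $R=\kk[x_0,\dots,x_n]$ with $n\ge2$. For $n=2$ the variables are $x,y,z$. The degree of a homogeneous derivation of $R$ is the degree of its coefficients, and $\theta_E$ is the Euler derivation.

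\begin{dfn}
For a reduced form $F$ of degree $N\ge1$, put
\[
\Der(F)=\{\theta\in\Der_\kk(R)\mid\theta(F)\in(F)\}=R\theta_E\oplus\Der_0(F),
\]
where $\Der_0(F)$ consists of the derivations killing $F$. The hypersurface $V(F)$ is \emph{free with exponents} $(d_1,\dots,d_n)$ if $\Der_0(F)$ has a basis in these degrees.
\end{dfn}

By Saito's criterion \cite{S}, the exponents add up to $N-1$. A reduced plane curve germ $u=0$ is \emph{quasihomogeneous} if $u\in(u_x,u_y)$, that is, if its Milnor and Tjurina numbers agree.

\begin{dfn}
A \emph{pencil} $\cP$ is the linear system spanned by two coprime forms $f,g$ of the same degree $d\ge1$. Its base locus is $\cB=V(f,g)$, and the \emph{support} of a member is the underlying reduced hypersurface. A reduced hypersurface $C$ is \emph{vertical} if each of its components lies in a member. We denote by $k=k(C)$ the number of members whose whole support is contained in $C$.
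\end{dfn}

Members may be non-reduced, and nothing is assumed about $\cB$.

\subsection{History and Techniques for Pencils}
Artal and Cogolludo suggested that the union of the singular members of a pencil of plane curves should be free; see \cite[Remark 3.1]{DIMSV}. The case of a smooth base locus was settled by Vall\`es, and by Dimca in the following form.

\begin{thm}[Vall\`es \cite{V}, Dimca \cite{Di}]\label{VD}
Let $\cP$ be a pencil of plane curves of degree $d\ge2$ with $d^2$ distinct base points. A union of $k\ge3$ members is free with exponents $(2d-2,kd-2d+1)$ if and only if it includes every singular member and all members have quasihomogeneous singularities.
\end{thm}

So quasihomogeneity of the members has to be assumed, and the question that remains is what happens at non-reduced base points. Di Gennaro, Ilardi, Mir\'o-Roig, Schenck and Vall\`es approached it through the eigenscheme of the derivation with coefficient vector $\nabla f_0\wedge\nabla g_0$.

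\begin{thm}[{\cite[Theorem 3.6]{DIMSV}}]\label{old}
Let $f_0,g_0$ be coprime reduced ternary forms with $V(\nabla f_0\wedge\nabla g_0)$ finite, and put $e=\deg f_0+\deg g_0-2$. Consider the pencil spanned by the smallest powers $f_0^a,g_0^b$ of equal degree. A vertical curve of degree $N>e+1$ is free with exponents $(e,N-e-1)$ if and only if it contains the eigenscheme of $\nabla f_0\wedge\nabla g_0$.
\end{thm}

The eigenscheme criterion was extended to hypersurfaces by Di Gennaro and Mir\'o-Roig \cite{DM}, and to plus-one generated curves by Dimca and Sticlaru \cite{DS}. Andrade and Fern\'andez-P\'erez \cite{AF} identified the part of the eigenscheme residual to an invariant curve. They expressed its length through local invariants when the associated foliation is non-dicritical along the curve, a hypothesis which excludes base points. At a dicritical point, the Brian\c{c}on--Skoda theorem of \cite{FGS2} places the square of a suitable equation of separatrices in the local ideal of the eigenscheme. These results do not decide when a reduced curve contains the eigenscheme at a base point.

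We study this problem on the normalized blow-up $Z\to\PP^2$ of the base scheme, on which the pencil becomes a fibration. Let $\mu(\cP)$ be the largest Milnor number of a reduced fiber at a point of $Z$ lying over $\cB$. Our main result, Theorem \ref{main}, is the following.

\begin{quote}\itshape
For any pencil of plane curves, a vertical curve $C$ with $k\ge\max(4,\mu(\cP)+2)$ is free if and only if every singular point outside $\cB$ of the support of a member is either a node lying on $C$, or a quasihomogeneous singularity all of whose branches lie in $C$.
\end{quote}

The bound cannot be lowered for any value of $\mu(\cP)$. For all $k\ge4$, Theorem \ref{old} holds with no hypothesis on the pencil and without prescribing the exponents. In \S\ref{ex2} we construct, in each degree $d\ge6$, a pencil with exactly three singular members, whose supports have only quasihomogeneous singularities and whose reduced union is not free. Theorem \ref{AC} shows that, for $k\ge4$, the suggestion of Artal and Cogolludo becomes true if quasihomogeneity is tested on $Z$, and that it is always true in genus at most two. Section \ref{higher} deals with $\PP^n$.

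\section{First Key Tool: The Eigenscheme of an Arbitrary Pencil}

We first define the eigenscheme without any finiteness assumption. Put $t=f/g$. If an irreducible form $u$ divides a member of $\cP$, let $m_u$ be its multiplicity in that member. Set
\[
h=\prod_u u^{m_u-1},\qquad e=2d-2-\deg h .
\]
The next lemma, which shows that the product is finite, is classical; see \cite{J}.

\begin{lem}\label{form}
We have $g\,df-f\,dg=h\,\eta$, where $\eta$ is a $1$-form whose coefficients have degree $e+1$ and no common factor. If $V(F)$ is vertical, then $\theta\in\Der(F)$ if and only if $F$ divides $\eta(\theta)$.
\end{lem}

\begin{proof}
Let $u$ be an irreducible form. A change of basis of the pencil multiplies $g\,df-f\,dg=g^2dt$ by a constant, so we may assume $u\nmid g$. If $u$ divides no member, then $t$ is not constant on $V(u)$, and $g^2dt$ does not vanish along $V(u)$. Otherwise we may assume $f=u^mw$ with $m=m_u$, and
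\[
g\,df-f\,dg=u^{m-1}\bigl(m\,g\,w\,du+u\,(g\,dw-w\,dg)\bigr).
\]
Hence $u^{m-1}$ is the exact power of $u$ dividing this form, and $u\mid\eta(\theta)$ if and only if $u\mid\theta(u)$.
\end{proof}

\begin{dfn}
Let $I\subset R$ be the ideal generated by the coefficients of $\eta$, and let $T=\{\theta\mid\eta(\theta)=0\}$ be their module of syzygies. We call $\Gamma=V(I)$ the \emph{eigenscheme of the pencil}.
\end{dfn}

Suppose $n=2$. Since $\eta(\theta_E)=0$, the coefficients of $\eta$ are the $2\times2$ minors of a matrix with columns $\theta_E$ and $\theta_\cP$, for some derivation $\theta_\cP$ of degree $e$. By the Hilbert--Burch theorem, $I$ is saturated and $T$ is free with basis $\theta_E,\theta_\cP$. In the situation of Theorem \ref{old} we recover the same $e$ and the same eigenscheme, because
\[
(x,y,z)\wedge(\nabla f_0\wedge\nabla g_0)=(\deg g_0)\,g_0\nabla f_0-(\deg f_0)\,f_0\nabla g_0 .
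\]

Part (1) below is the criterion of \cite{DIMSV,DM}. The role of four members in part (2) was observed by Dimca \cite{Di} for unions of members of a pencil of reduced plane curves.

\begin{prop}\label{crit}
Let $C=V(F)\subset\PP^n$ be vertical of degree $N$.
\begin{enumerate}
\item If $T$ is free and $F\in I$, then $C$ is free, and $\Der(F)=T\oplus R\theta$ with $\deg\theta=N-e-1$.
\item If $C$ is free and $N\ge2e$, then $T$ is free and $F\in I$. The inequality $N\ge 2e$ holds whenever $k\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{form}, the map $\theta\mapsto\eta(\theta)/F$ gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow T\longrightarrow\Der(F)\longrightarrow(I:F)\longrightarrow0 .
\end{equation}
If $F\in I$ it splits, which proves (1).

Let $\theta_1,\dots,\theta_n$ be a basis of $\Der_0(F)$, of degrees $d_i\ge0$. The forms $c_i=\eta(\theta_i)/F$ have degree $d_i+e+1-N$ and generate $(I:F)$. They have no common factor, as $I\subset(I:F)$. If $F\notin I$, at least two of them are therefore nonzero of positive degree. This gives $N-1=\sum d_i\ge2(N-e)$, contrary to $N\ge2e$. So $F\in I$, and $T$ is free as a graded direct summand of $\Der(F)$. Finally, $k\ge4$ implies $N\ge4d-\deg h\ge2e$.
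\end{proof}

For local questions we dehomogenize in an affine chart and keep the same letters. Let $I_q\subset\cO_{\PP^n,q}$ be the ideal of $\Gamma$ at a point $q$. Since $\eta(\theta_E)=0$, it consists of the values $\eta(v)$ on local vector fields $v$. In the plane, $F\in I$ if and only if $F\in I_q$ for all $q$.

From now until Section \ref{higher} we take $n=2$. The points outside the base locus can be treated directly. When $C$ contains all the branches, the next lemma also follows from the index formulas of \cite{FGS1}.

\begin{lem}\label{outside}
Let $C=V(F)$ be vertical, let $q\notin\cB$, and let $S$ be the support of the member through $q$. Then $F\in I_q$ if and only if one of the following holds:
\begin{enumerate}
\item $S$ is smooth at $q$;
\item $S$ has a node at $q$, and $q\in C$;
\item $S$ has a quasihomogeneous singularity at $q$, and $C$ contains all its branches.
\end{enumerate}
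\end{lem}

\begin{proof}
We work in the completed local ring $\kk[[x,y]]$ and assume $t(q)=0$. Write $t=u_1^{a_1}\cdots u_r^{a_r}$, where the $u_i$ define the branches of $S$, and put $u=u_1\cdots u_r$. Up to units, $F$ is a product of some of the $u_i$, and
\[
\eta=u\,\frac{dt}t=\sum_i a_i\frac u{u_i}\,du_i .
\]
If $S$ is smooth then $I_q=(1)$, and if $S$ has a node then $I_q$ is the maximal ideal. Assume that we are in neither case. We will use that a vector field which does not vanish at $q$ is $\partial_x$ in suitable coordinates, so that its only invariant branch is $y=0$.

Suppose that $\eta(v)=F$ and that $u'=u/F$ is not a unit. Then $v(u_i)\in(u_i)$ whenever $u_i\mid F$. Dividing $\eta(v)=F$ by $F$ gives
\[
\sum_{u_i\mid u'}a_i\frac{u'}{u_i}\,v(u_i)\equiv1\pmod{u'} .
\]
Hence $u'$ is a single branch $u_j$ and $v(u_j)$ is a unit. So this branch is smooth and transversal to $v$, while all other branches are invariant under $v$. Then $S$ is smooth or nodal, a contradiction.

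It remains to consider $F=u$. For a vector field $v$ tangent to $S$, let $c_i$ be the value of $v(u_i)/u_i$ at $q$. We have $u\in I_q$ if and only if $\sum a_ic_i\ne0$ for some such $v$. Likewise, $S$ is quasihomogeneous if and only if $\sum c_i\ne0$ for some such $v$. For $r=1$ these conditions agree. For $r\ge2$ it suffices to show that all the $c_i$ are positive rational multiples of $c=\sum c_i-(\dv v)(q)$.

Since $S$ is singular, $v$ vanishes at $q$. So it induces a vector field $(\epsilon_j\tau+\cdots)\partial_\tau$ on the normalization of the $j$-th branch, with parameter $\tau$. Applying this field to $u_i$ gives $c_i=\epsilon_j\,(u_i\cdot u_j)$ for $i\ne j$, where $(u_i\cdot u_j)$ is the intersection number. The Poincar\'e residue of $dx\wedge dy/u$ on the $j$-th branch has a pole of order
\[
n_j=\mu(u_j)+\sum_{i\ne j}(u_i\cdot u_j),
\]
and $n_j\ge2$ because $S$ is not a node. The Lie derivative along $v$ multiplies $dx\wedge dy/u$ by $\dv v-v(u)/u$. Comparing the leading terms of the residues gives $\epsilon_j(n_j-1)=c$, and the claim follows.
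\end{proof}

\section{Second Key Tool: The Normalized Blow-up}

Let $Z$ be the normalization of the closure of the graph of $t$ in $\PP^2\times\PP^1$, with projections
\[
\pi\colon Z\to\PP^2,\qquad\varphi\colon Z\to\PP^1 .
\]
The map $\pi$ is an isomorphism outside $\cB$. Since $Z$ is finite over $\PP^2\times\PP^1$, the function $t$ is nonconstant on every curve contracted by $\pi$. Each reduced fiber of $\varphi$ therefore maps finitely and birationally onto the support of the corresponding member.

When working at a point $\xi\in Z$, we choose the basis of the pencil so that $t(\xi)=0$. Then $g$ generates the ideal $(f,g)\cO_{Z,\xi}$. We write $\m_\xi$ for the maximal ideal and $L$ for the reduced fiber through $\xi$.

\begin{dfn}
Let $\delta_\xi$ and $r_\xi$ be the delta invariant and the number of branches of $(L,\xi)$. Put
\[
\mu_\xi=2\delta_\xi-r_\xi+1,\qquad\gamma_\xi=\delta_\xi-r_\xi+1,\qquad
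\mu(\cP)=\max_{\pi(\xi)\in\cB}\mu_\xi .
\]
We say that $\varphi$ is \emph{quasihomogeneous at} $\xi$ if $v(t)=t$ for some derivation $v$ of $\cO_{Z,\xi}$.
\end{dfn}

\begin{rmk}
The number $\mu_\xi$ is the Milnor number of $(L,\xi)$ in the sense of \cite{BG}, and it is zero at all but finitely many points. We have $\mu(\cP)=0$ when $\cB$ is smooth, and also for a pencil $(f_0^a,g_0^b)$ with $V(f_0)$ and $V(g_0)$ meeting transversally. In general $L$ is a partial normalization of the support of a member. So $\mu(\cP)$ is at most the largest Milnor number of such a support at a base point.
\end{rmk}

\subsection{Differential forms near a point of the blow-up}
Let $\Omega_Z$ and $\omega_Z$ be the sheaves of rational $1$-forms and $2$-forms which are regular on the smooth locus of $Z$. Let $\omega_Z(L)$ be the sheaf of $2$-forms with at most simple poles along $L$ and no other poles.

A normal surface with a birational morphism to a smooth surface has rational singularities \cite[Proposition 1.2]{L}. We use the following standard facts about a resolution $X\to\Spec\cO_{Z,\xi}$.
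\begin{itemize}
\item $\HH^1(\cO_X)=0$ and $\HH^0(\omega_X)=\omega_{Z,\xi}$; see \cite[\S5.1]{KM}.
\item $\HH^1(\omega_X)=0$. More generally, the higher direct images of the canonical sheaf vanish for any projective birational morphism from a smooth variety \cite{GR}.
\item A line bundle of nonnegative degree on every exceptional curve is globally generated \cite[Theorem 12.1]{L}.
\item $\HH^2$ of every coherent sheaf vanishes, as the fibers have dimension at most one.
\end{itemize}

\begin{lem}\label{length}
Let $M=\frac{dt}t\wedge\Omega_{Z,\xi}$. Then
\[
\m_\xi^{\mu_\xi}\,\omega_Z(L)_\xi\subset M\qquad\text{and}\qquad
\m_\xi^{\gamma_\xi}\,\omega_{Z,\xi}\subset M .
\]
If $\varphi$ is quasihomogeneous at $\xi$, then $\omega_{Z,\xi}\subset M$.
\end{lem}

\begin{proof}
Choose a resolution $X\to\Spec\cO_{Z,\xi}$ such that the reduced preimage $E$ of $\xi$ is a curve, the strict transform $\widetilde L$ of $L$ is smooth, and $D=E+\widetilde L$ has simple normal crossings. Then $D$ is the support of the divisor of $t$.

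Let $\cM$ be the image of $\frac{dt}t\wedge\colon\Omega^1_X\to\omega_X(D)$. Take local coordinates $u_1,u_2$ on $X$. Where $D=V(u_1)$, we have $\cM=\omega_X(D)$. Where $D=V(u_1u_2)$, the sheaf $\cM$ is generated by $du_1\wedge du_2/u_1$ and $du_1\wedge du_2/u_2$. Thus $\omega_X(\widetilde L)\subset\cM$. A multiple $a\,dt/t$ is regular exactly when $a\in\cO_X(-D)$, so we have an exact sequence
\[
0\longrightarrow\cO_X(-D)\longrightarrow\Omega_X^1\longrightarrow\cM\longrightarrow0 .
\]
Put $P=\HH^0(\omega_X(\widetilde L))$. Since $\HH^0(\Omega_X^1)\subset\Omega_{Z,\xi}$, the length of $P/(P\cap M)$ is at most that of $\HH^1(\cO_X(-D))$.

As $\HH^1(\cO_X)=0$, we have $\HH^1(\cO_X(-D))=\HH^0(\cO_D)/\cO_{L,\xi}$. The curve $E$ is complete, connected and reduced. So $\HH^0(\cO_D)$ consists of the functions on $\widetilde L$ which take the same value at the $r_\xi$ points over $\xi$. The quotient therefore has length $\delta_\xi-(r_\xi-1)=\gamma_\xi$, and
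\[
\m_\xi^{\gamma_\xi}P\subset M .
\]
Since $\omega_{Z,\xi}\subset P$, this proves the second inclusion.

Apply $\mathcal Hom(-,\omega_Z)$ to $0\to\cO_Z(-L)\to\cO_Z\to\cO_L\to0$. This identifies $\omega_Z(L)/\omega_Z$, through the residue, with the dualizing sheaf $\omega_L$. As $\HH^1(\omega_X)=0$, the residue identifies $P/\omega_{Z,\xi}$ with the module of regular forms on $\widetilde L$. The latter has colength $\delta_\xi$ in $\omega_{L,\xi}$, by duality for the normalization of a reduced curve. Hence $\m_\xi^{\delta_\xi}\omega_Z(L)_\xi\subset P$, and the first inclusion follows from $\mu_\xi=\delta_\xi+\gamma_\xi$.

Finally, if $v(t)=t$, then every $2$-form $\sigma$ satisfies $\sigma=\frac{dt}t\wedge\iota_v\sigma$.
\end{proof}

Now fix a base point $p$, with affine coordinates $x,y$ centered at $p$.

\begin{lem}\label{volume}
For every $\xi\in\pi^{-1}(p)$ we have $dx\wedge dy\in\m_\xi\,\omega_{Z,\xi}$.
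\end{lem}

\begin{proof}
The morphism from the minimal resolution of $Z$ to $\PP^2$ is not an isomorphism over $p$, so it factors through the blow-up of $p$. Let $X$ be the base change of this resolution to $\cO_{Z,\xi}$. Then $\cL=(x,y)\cO_X$ is invertible and globally generated, and $dx\wedge dy$ is a section of $\cL\otimes\omega_X$. By minimality $\omega_X$ has nonnegative degree on the exceptional curves over $\xi$, so it is globally generated too.

Choose generators $s_1,\dots,s_a$ of the ideal $\HH^0(\cL)\subset\m_\xi$. They define an exact sequence
\[
0\longrightarrow\cN\longrightarrow\cO_X^a\longrightarrow\cL\longrightarrow0
\]
which is exact on global sections. Hence $\HH^1(\cN)=0$. The sheaf $\cN\otimes\omega_X$ is a quotient of a direct sum of copies of $\cN$, so $\HH^1(\cN\otimes\omega_X)=0$. Therefore $\HH^0(\cL\otimes\omega_X)=\sum s_i\HH^0(\omega_X)\subset\m_\xi\,\omega_{Z,\xi}$.
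\end{proof}

\subsection{The eigenscheme at a base point}
We have $F\in I_p$ if and only if the equation
\begin{equation}\label{wedge}
\eta\wedge\alpha=F\,dx\wedge dy
\end{equation}
has a solution $\alpha$ regular at $p$. We will solve it locally on $Z_p=Z\times_{\PP^2}\Spec\cO_{\PP^2,p}$ and glue. Let $\mathfrak b=(f,g)\cO_{Z_p}$, and let $\cK\simeq\omega_{Z_p}$ be the sheaf of rational functions $a$ such that $a\,dx\wedge dy\in\omega_{Z_p}$.

\begin{lem}\label{glue}
If \eqref{wedge} has a solution in $\mathfrak b_\xi^2\,\cK_\xi\,\Omega_{Z,\xi}$ for every $\xi\in\pi^{-1}(p)$, then $F\in I_p$.
\end{lem}

\begin{proof}
All closed points of $Z_p$ lie over $p$. So there is an open cover $(U_i)$ of $Z_p$, with solutions $\alpha_i$ which are sections of $\mathfrak b^2\cK\,\Omega_Z$ on $U_i$. Since $\eta\wedge(\alpha_i-\alpha_j)=0$, we have $\alpha_i-\alpha_j=a_{ij}\eta$ for a cocycle of rational functions $a_{ij}$.

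We claim that $a_{ij}$ is a section of $\cK$ on $U_i\cap U_j$. This can be checked at the generic point of each curve. If the curve is not contracted by $\pi$, then $\alpha_i-\alpha_j$ is regular there and $\eta$ does not vanish, so $a_{ij}$ is regular. If the curve is contracted, then $t$ is nonconstant on it. So at its generic point $g$ generates $\mathfrak b$, and $dt$ is regular and nonvanishing. From $a_{ij}\eta=(a_{ij}/h)\,g^2dt$ we get $a_{ij}/h\in\cK$, and hence $a_{ij}\in\cK$.

For a resolution $\rho\colon X\to Z_p$ we have $\rho_*\omega_X=\omega_{Z_p}$. So $\HH^1(Z_p,\cK)$ injects into $\HH^1(X,\omega_X)$, which is zero by \cite{GR}. Thus $a_{ij}=a_i-a_j$ with $a_i\in\cK(U_i)$. The forms $\alpha_i-a_i\eta$ glue to a solution of \eqref{wedge} which is regular on the punctured spectrum of $\cO_{\PP^2,p}$, hence regular at $p$.
\end{proof}

\begin{prop}\label{base}
Let $C=V(F)$ be vertical with $k\ge4$. Let $p\in\cB$, let $b$ be the multiplicity at $p$ of the general member, and put $\nu=b(k-4)+2$. Suppose that each $\xi\in\pi^{-1}(p)$ satisfies one of the following:
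\begin{enumerate}
\item $\mu_\xi\le\nu$;
\item every component of $L$ through $\xi$ maps into $C$, and either $\gamma_\xi\le\nu$ or $\varphi$ is quasihomogeneous at $\xi$.
\end{enumerate}
Then $F\in I_p$.
\end{prop}

\begin{proof}
Fix $\xi$, and put
\[
w=\frac{hF}{g^k\,t}.
\]
The form $hF$ is divisible by a product of $k$ members of the pencil, so $hF/g^k$ is regular at $\xi$. Near $\xi$, the poles of $w$ therefore lie on $L$. Along a component of $L$ which has multiplicity $m$ in the fiber, the functions $g,h,t$ have orders $0,m-1,m$. So $w$ has at most simple poles along $L$, and in case (2) it is regular at $\xi$.

By Lemma \ref{volume} we can write $1=\sum s_i\kappa_i$ with $s_i\in\m_\xi$ and $\kappa_i\in\cK_\xi$. Consider the forms
\begin{equation}\label{sigma}
\sigma_i=s_i\,g^{k-4}\,w\,dx\wedge dy .
\end{equation}
We have $g\in\m_\xi^b$. Using Lemma \ref{volume} a second time, we see that $\sigma_i\in\m_\xi^\nu\,\omega_Z(L)_\xi$, and that $\sigma_i\in\m_\xi^\nu\,\omega_{Z,\xi}$ in case (2). In both cases Lemma \ref{length} gives $\beta_i\in\Omega_{Z,\xi}$ with $\sigma_i=\frac{dt}t\wedge\beta_i$.

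The form $\alpha=g^2\sum\kappa_i\beta_i$ lies in $\mathfrak b_\xi^2\cK_\xi\Omega_{Z,\xi}$, and
\[
\eta\wedge\alpha=\frac{g^4t}{h}\sum_i\kappa_i\sigma_i=\frac{g^kt}{h}\,w\,dx\wedge dy=F\,dx\wedge dy .
\]
Lemma \ref{glue} now applies.
\end{proof}

\subsection{Characterization of free vertical curves}
Combining the two tools gives the main theorem.

\begin{thm}\label{main}
Let $\cP$ be any pencil of plane curves, and let $C=V(F)$ be a vertical curve of degree $N$ with
\[
k\ge\max\bigl(4,\ \mu(\cP)+2\bigr).
\]
The following are equivalent:
\begin{enumerate}
\item $C$ is free;
\item $C$ contains the eigenscheme $\Gamma$;
\item every singular point outside $\cB$ of the support of a member is either a node lying on $C$, or a quasihomogeneous singularity all of whose branches lie in $C$.
\end{enumerate}
The exponents are then $(e,N-e-1)$. The equivalence of \textup{(1)} and \textup{(2)}, and the value of the exponents, need only $k\ge4$.

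The bound is optimal: for every $m\ge0$ there are a pencil with $\mu(\cP)=m$ and a vertical curve with $k=\max(4,m+2)-1$ for which \textup{(1)} and \textup{(3)} are not equivalent.
\end{thm}

\begin{proof}
In the plane $T$ is free with basis $\theta_E,\theta_\cP$. So for $k\ge4$, Proposition \ref{crit} gives the equivalence of (1) and (2), and the exponents. By Lemma \ref{outside}, condition (3) says that $F\in I_q$ for all $q\notin\cB$. At a base point $p$ we have $\nu\ge k-2\ge\mu(\cP)$, so $F\in I_p$ by Proposition \ref{base}. Hence (2) and (3) are equivalent.

Optimality is proved in \S\ref{ex1} for $m\ge2$, in \S\ref{ex3} for $m=1$, and in \S\ref{ex4} for $m=0$.
\end{proof}

We now turn to curves containing the singular members. Call a member \emph{critical} if the corresponding reduced fiber of $\varphi$ is singular. There are finitely many critical members, even when every member is singular at a base point, and each of them has singular support.

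\begin{thm}\label{AC}
Let $C$ be a vertical curve with $k\ge4$ which contains the supports of all critical members. Assume one of the following:
\begin{enumerate}
\item $\varphi$ is quasihomogeneous at every singular point of a reduced fiber lying over $\cB$;
\item the general member is irreducible of geometric genus $\gamma\le k-2$.
\end{enumerate}
Then $C$ is free if and only if the supports of the members have only quasihomogeneous singularities outside $\cB$. If the general member is irreducible of geometric genus at most $2$, then $C$ is always free.
\end{thm}

\begin{proof}
Suppose first that the general member is irreducible of geometric genus $\gamma$. We show that $\gamma_\xi\le\gamma$ for all $\xi\in Z$. Since $Z$ is a normal rational surface, $\HH^1(\cO_Z)=0$. By the Leray spectral sequence $R^1\varphi_*\cO_Z$ has no sections, so it is locally free, of rank $\gamma$. By base change every scheme-theoretic fiber has $h^1(\cO)=\gamma$, and so $h^1(\cO_L)\le\gamma$. Let $\cO'\supset\cO_L$ agree with $\cO_L$ away from $\xi$, and consist at $\xi$ of the functions on the normalization which take a single value over $\xi$. Then $\cO'/\cO_L$ has length $\gamma_\xi$. Global sections of $\cO'$ are locally constant on $L$, so $\HH^0(\cO')=\HH^0(\cO_L)$. Hence $\gamma_\xi\le h^1(\cO_L)\le\gamma$.

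Under either assumption, Proposition \ref{base} now applies at every base point: smooth points of reduced fibers satisfy its first condition, and singular ones satisfy the second. The equivalence follows from Lemma \ref{outside} and Proposition \ref{crit}.

If $\gamma\le2$, assumption (2) holds. A plane curve germ of multiplicity $m$ has $\delta_\xi\ge m(m-1)/2$ and $r_\xi\le m$. So at a point outside $\cB$, the inequality $\gamma_\xi\le2$ forces $r_\xi\le m\le3$ and $\mu_\xi=2\gamma_\xi+r_\xi-1\le6$. Such a singularity is simple, hence quasihomogeneous.
\end{proof}

\begin{rmk}
The hypothesis $k\ge4$ in Theorem \ref{AC} is necessary by \S\ref{ex3}. By \S\ref{ex2}, assumptions (1) and (2) cannot be replaced by any constant lower bound on $k$. We do not claim that the dependence on $\gamma$ in (2) is optimal.
\end{rmk}

\section{Examples}

The examples in this section show that the hypotheses of the two theorems are needed.

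\subsection{First example}\label{ex1}
Let $d\ge3$ and
\[
f=y^2z^{d-2}-x^d,\qquad g=xz^{d-1}.
\]
The base points are $p=(0:0:1)$ and $p'=(0:1:0)$. In the chart $z=1$, the function $t=(y^2-x^d)/x$ has no critical point with $x\ne0$. So all supports of members are smooth outside $\cB$, and condition (3) of Theorem \ref{main} holds for every vertical curve. Here $h=z^{d-2}$ and $e=d$.

Over $p$ the graph is $y^2-x^d=tx$, which is normal. Its fiber $t=0$ has Milnor number $d-1$, and the other fibers are smooth. Over $p'$, for finite $t$, the graph is $z^{d-2}(1-txz)=x^d$. After absorbing a root of the unit into $z$, it is formally the product of a curve with the $t$-line, so its normalization has smooth fibers. The reduced fiber $t=\infty$ is a partial normalization of the node $xz=0$. Hence $\mu(\cP)=d-1$.

Let $F=\prod_{i=1}^k(f-s_ig)$ with distinct nonzero $s_i$. We have
\[
I_p=\bigl(xy,\ y^2+(d-1)x^d\bigr).
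\]
Modulo $I_p$ we get $f-s_ig=-x(s_i+d\,x^{d-1})$ and $x^d\ne0$. So $F\notin I_p$ for $k\le d$. For $k\ge2$ we have $N=kd\ge2e$. By Proposition \ref{crit} and the equivalence in Theorem \ref{main}, such a curve is free if and only if $k\ge d+1=\mu(\cP)+2$.

\subsection{Second example}\label{ex2}
This is the counterexample to the suggestion of Artal and Cogolludo. Let $d\ge6$ and
\[
P(x)=\int_0^xs^{d-3}(1-s)^d\,ds .
\]
The only critical points of this polynomial are $0$ and $1$, and $P(1)$ is a positive rational number. So $P(x)=x^{d-2}f(x,1)$, where $f(x,y)$ is a reduced binary form of degree $d$ divisible by neither $x$ nor $y$. Consider the pencil spanned by
\[
f=f(x,y),\qquad g=z^{d-2}(xz+y^2).
\]
The base locus consists of $p=(0:0:1)$, of $d$ transversal intersection points on the conic, and of $d$ points on $z=0$. At the latter, $t=u/z^{d-2}$ in suitable local coordinates $u,z$. Every member other than $V(f)$ and $V(g)$ is smooth at all base points.

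A singular point of such a member satisfies $z\ne0$ and $g_z=0$, that is, $(d-1)xz+(d-2)y^2=0$. Since it is not $p$, we may take $y=1$. On this curve $g/f$ is a nonzero constant multiple of $1/P(x)$, so $x=1$. This gives exactly one singular point, and it is a double point because $g_{zz}\ne0$ there. The pencil thus has exactly three singular members:
\begin{itemize}
\item $V(f)$, a union of $d$ concurrent lines;
\item the non-reduced member $V(g)$, supported on a smooth conic and a tangent line;
\item a reduced member with a single double point.
\end{itemize}
All singularities of their supports are quasihomogeneous.

Let $C=V(F)$ be the union of these three supports and $k-3\ge0$ smooth members. We claim that
\[
C\text{ is free}\iff k\ge\frac{d+1}2 .
\]
Here $h=z^{d-3}$, $e=d+1$ and $N=(k-1)d+3\ge2e$. So $C$ is free if and only if $F\in I$. This holds locally outside $\cB$ by Lemma \ref{outside}. It holds at the base points $q\ne p$, where $I_q$ is the maximal ideal.

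At $p$ we have $g=x+y^2$ and $F=fG$, where $G$ is a product of $k-1$ factors of the form $g-sf$. A vector field $v$ with $\eta(v)=F$ is tangent to $V(f)$. Since $f$ is homogeneous and reduced, the tangent fields are generated by $v_1=x\partial_x+y\partial_y$ and $v_2=f_y\partial_x-f_x\partial_y$. Therefore $F\in I_p$ if and only if $G$ lies in the ideal generated by
\[
\eta(v_1)/f=(d-1)x+(d-2)y^2\qquad\text{and}\qquad\eta(v_2)/f=2yf_x-f_y .
\]
The first generator defines a smooth curve with parameter $y$. On this curve the second generator has order $d-1$, because $f(0,1)\ne0$, and each factor $g-sf$ has order $2$. So $F\in I_p$ if and only if $2(k-1)\ge d-1$, as claimed.

In particular the reduced union of all singular members is not free, and the number of smooth members needed to make it free grows without bound.

\subsection{Third example}\label{ex3}
Here three members are too few, although the singular fiber is as simple as possible. Let
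\[
f=x(yz^2-x^3),\qquad g=y(x^3+z^3)-x^3z,\qquad\text{so that}\quad gf_y-fg_y=x^7 .
\]
All base points and all singular points of members lie on the line $x=0$, which is a component of $V(f)$. It follows that the base points are $p=(0:1:0)$ and $p'=(0:0:1)$, and that all members are smooth elsewhere. So $h=1$ and $e=6$. The general member is an irreducible quartic with a triple point at $p$, hence is rational.

The tangent cones $xz^2$ and $x^3+z^3$ at $p$ are coprime, so over $p$ the surface $Z$ is the ordinary blow-up. A singular point of a fiber on the exceptional curve would give a line which is both a multiple tangent and a component of a member. Its equation would divide $gf_y-fg_y$, but $x$ is a simple factor of $xz^2$. So the fibers are smooth over $p$.

At $p'$ the member $V(f)$ has a node and the others are smooth. There $(1+x^3)f=x(g-x^6)$. With $u=x-t(1+x^3)$, the graph near $t=0$ is the normal surface $gu=x^7$ in the coordinates $x,u,g$. The derivation $x\partial_x+u\partial_u+6g\partial_g$ multiplies $t=(x-u)/(1+x^3)$ by a unit. Thus $\mu(\cP)=1$, the only critical member is $V(f)$, and $\varphi$ is quasihomogeneous at its node.

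Let $F=f(f^2-g^2)$, so that $k=3$ and $N=12=2e$. In the chart $y=1$ we have $I_p=(A,A')$, where $A=gf_x-fg_x$ and $A'=gf_z-fg_z$. Euler's relation reads $xA+zA'=-x^7$, so $zI_p\subset(A,x^7)$. The initial form of $A$ is $z^2(z^3-2x^3)$. It is coprime to $x^7$, so these two forms generate the initial ideal of $(A,x^7)$. If $F\in I_p$, taking the initial form of $zF$ and cancelling $z^2$ gives
\[
xz\bigl(x^2z^4-(x^3+z^3)^2\bigr)\in(z^3-2x^3,\ x^7).
\]
But this form is congruent to $2x^6z^2$, which is not in the ideal. By Proposition \ref{crit}, $V(F)$ is not free. Hence both Theorem \ref{main} and Theorem \ref{AC} fail for $k=3$.

\subsection{Fourth example}\label{ex4}
With three members, a curve can also be free without containing the eigenscheme. Take six general points $p_1,\dots,p_6$. Let $\ell_{ij}$ be the line $p_ip_j$, let $p_7=\ell_{12}\cap\ell_{34}$, and let $Q_i$ be the conic through the five points $p_j$ with $j\le6$, $j\ne i$. Put
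\[
f=Q_1Q_2\,\ell_{12},\qquad g=Q_3Q_4\,\ell_{34}.
\]
Both quintics are double at $p_1,\dots,p_6$ and pass through $p_7$. Since $6\cdot4+1=25$, B\'ezout's theorem shows that $Z$ is the blow-up of these seven points. The fibers have arithmetic genus $0$ and the curve over $p_7$ is a section, so $\varphi$ is a ruling. As $Z$ has Picard number $8$, its reduced singular fibers are trees of smooth rational curves with six nodes in total.

The members $V(f)$ and $V(g)$ account for four nodes. The strict transforms of $Q_5$ and $Q_6$ have intersection number $0$ with a fiber, so they lie in members $Q_5K_5$ and $Q_6K_6$. These members are distinct, because $p_5,p_6,p_7$ are not collinear. Each of the two fibers therefore has two components, and such a fiber of a ruling is reduced. So all members are reduced, and $e=8$.

We check that no node lies over $\cB$. The conics $Q_1,Q_2$ are disjoint in $Z$. The conic $Q_1$ does not depend on $p_1$, so it meets $\ell_{12}$ at $p_2$ and at a second point, which is not a base point. By symmetry this deals with $V(f)$ and $V(g)$. If the node of $Q_6K_6$ lay over $p_i$, then $i\le5$, and $K_6$ would belong to the net of cubics through $p_7$ containing the divisor $p_1+\dots+p_5+p_i$ of $Q_6$. This net does not depend on $p_6$. It is spanned by the products of $Q_6$ with the lines through $p_7$ and by a cubic not divisible by $Q_6$, so it defines a dominant map to $\PP^2$. By generic smoothness, none of its members is singular at a general point. But $K_6$ is singular at $p_6$. The same argument applies to $Q_5K_5$, and so $\mu(\cP)=0$.

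Let $F=f\,g\,Q_5K_5$, so that $k=3$ and $N=15$. The proof of Proposition \ref{base} still works at each base point. Indeed, let $s$ be a local equation of the exceptional curve, and take $s_1=s$, $\kappa_1=1/s$. Along $s=0$ the form $dx\wedge dy$ has order $1$ and $g$ has order at most $2$. So the form $\sigma_1$ of \eqref{sigma} lies in $\omega_Z(L)_\xi$, which is enough since $\mu_\xi=0$.

By Lemma \ref{outside}, the saturated ideal $(I:F)$ is then the ideal $(l_1,l_2)$ of the node of $Q_6K_6$ outside $\cB$. Choose $\theta_1,\theta_2\in\Der_0(F)$ of degree $7$ with $\eta(\theta_i)=l_iF$. Then
\[
l_2\theta_1-l_1\theta_2=a\,\theta_E+c\,\theta_\cP,\qquad a\in R,\ c\in\kk .
\]
If $c=0$, applying both sides to $F$ gives $a=0$. Then $l_1$ divides $\theta_1$ and $F\in I$, which is false. So $c\neq0$, and by \eqref{seq} the derivations $\theta_E,\theta_1,\theta_2$ generate $\Der(F)$. Thus $V(F)$ is free with exponents $(7,7)$, although it misses a node of a member. In particular the exponents cannot be omitted from Theorem \ref{old} when $k=3$.

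\section{Pencils of hypersurfaces}\label{higher}

For $n\ge3$ the module $T$ need not be free. By Proposition \ref{crit}, a vertical hypersurface with $k\ge4$ is free if and only if $T$ is free and $F\in I$. So the existence of a basis of derivations tangent to the whole pencil, which underlies the constructions of \cite{DM}, is also necessary. We show that the base locus can again be ignored.

\begin{thm}
Let $\cP$ be a pencil of hypersurfaces in $\PP^n$, $n\ge3$. Let $C=V(F)$ be vertical, and assume that $k\ge\max(4,\mu(\cP|_\Pi)+2)$ for a general plane $\Pi$. Then $C$ is free if and only if $T$ is free and $F\in I_q$ for all $q\notin\cB$.

If $C$ is a union of supports of members, the last condition means the following. Whenever the support of a member is singular at a point $q\notin\cB$, it is contained in $C$, and the function $t$, normalized by $t(q)=0$, lies in its Jacobian ideal at $q$.
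\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{crit}. Assume that they hold. We must show that $F\in I$.

Since $T$ is free, $R/I$ has projective dimension at most two. As $I$ has height at least two, $R/I$ is Cohen--Macaulay of codimension two. Suppose that $F\notin I$. Multiplication by $F$ embeds $R/(I:F)$ in $R/I$, so $W=V(I:F)$ is nonempty of pure codimension two. By hypothesis its support lies in $\cB$.

Consider the exact sequence
\[
0\longrightarrow\cO_W(-N)\xrightarrow{\ F\ }\cO_\Gamma\longrightarrow\cO_{\Gamma\cap C}\longrightarrow0 .
\]
It stays exact on a general plane $\Pi$, because the equations of $\Pi$ form a regular sequence on $\cO_{\Gamma\cap C}$. The plane meets $W$ at some point $p\in\cB$, and there $F\notin I\cO_{\Pi,p}$.

The pairs $(q,\Pi)$ with $q\notin\Gamma$ and $q\in\Pi\subset\ker\eta(q)$ form a variety of dimension $n+2(n-3)=3(n-2)$. This is the dimension of the Grassmannian of planes. So for general $\Pi$ the form $\eta|_\Pi$ has finitely many zeros, and it is the form attached to $\cP|_\Pi$ by Lemma \ref{form}. Its coefficients lie in $I\cO_{\Pi,p}$. The curve $C\cap\Pi$ is reduced and vertical, and contains the supports of at least $k$ members. Proposition \ref{base} therefore gives $F\in I\cO_{\Pi,p}$, a contradiction.

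For the last assertion, let $u$ be a reduced local equation of the member through $q$. Up to a unit, $\eta=u\,dt/t$, and this form vanishes at $q$ exactly when $V(u)$ is singular there. Up to a unit, $F$ is $1$ or $u$. Finally, $u\in I_q$ if and only if $v(t)=t$ for some local vector field $v$.
\end{proof}

\end{document}
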